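\documentclass{amsart}

\usepackage{amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\renewcommand\theenumi{\roman{enumi}}
\renewcommand\labelenumi{(\theenumi)}
\numberwithin{equation}{section}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\F{\mathscr{F}}
\newcommand\K{\mathscr{K}}
\newcommand\Or{\mathscr{O}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\newcommand\FF{\mathbf{F}}
\newcommand\reg{\mathrm{reg}}
\newcommand\sing{\mathrm{sing}}
\newcommand\adm{\mathrm{adm}}
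\newcommand\even{\mathrm{even}}
\newcommand\odd{\mathrm{odd}}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\id{id}

\begin{document}

\title[Localization on singular Riemannian foliations]{Localization in
  the equivariant basic cohomology of singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C12, 55N91, 57R30}


\begin{abstract}
We prove the Borel-Atiyah-Segal localization theorem for isometric
transverse Lie algebra actions on arbitrary complete singular
Riemannian foliations, with a sharp bound on the torsion.  For smooth
abelian actions we show that every fixed leaf is a limit of regular
fixed leaves, and we prove an integration formula of
Atiyah-Bott-Berline-Vergne type that needs no orientability
hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Localization theorems reduce the equivariant cohomology of a torus
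action to the cohomology of its fixed points.  Goertsches and
T\"oben~\cite{GT} carried the Borel-Atiyah-Segal theorem over to the
basic cohomology of Killing foliations, where the closed leaves take
the place of the fixed points.  T\"oben~\cite{T} and Goertsches,
Nozawa and T\"oben~\cite{GNT} did the same for the integration formula
of Atiyah and Bott~\cite{AB} and Berline and Vergne~\cite{BV}.  Lin
and Sjamaar~\cite{LS} extended both results to isometric transverse
actions of abelian Lie algebras on regular Riemannian foliations.
Their integration formula assumes that the foliation is transversely
oriented and that its Molino bundle has trivial determinant.

Two difficulties arise when the leaves are allowed to change
dimension.  The fixed leaves need not form a submanifold, and the
sections of the Molino sheaf are known only to be continuous along the
singular leaves.  (Their smoothness is the strong Molino conjecture.)
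Caramello~\cite{C} proved the Borel-Atiyah-Segal theorem for the
action of the Molino sheaf, provided that this sheaf is smooth and
constant and that the set of closed leaves satisfies a regularity
condition called neatness.  He left the integration formula as a
problem.  Caramello and Ribeiro dos Santos~\cite{CR} recently
localized the basic Euler characteristic of infinitesimally polar
Killing foliations by resolving their singularities.

The purpose of this paper is to prove localization theorems with no
condition on the singularities of the foliation or of the fixed-leaf
set $M^\g$.  In the first of them the Lie algebra need not be abelian,
the manifold need not be compact, and the vector fields need only be
continuous across the strata.  We write $\g_x$ for the stabilizer of
the leaf through $x$.

\begin{introtheorem}\label{intro;borel}
Let $\F$ be a singular Riemannian foliation of codimension $q$ on a
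complete manifold $M$, with an isometric transverse action of a Lie
algebra $\g$ of compact type.  Let $f$ be an invariant polynomial on
$\g$ and let $M^f=\{\,x\mid f|_{\g_x}\ne0\,\}$.  Then $f^{\lceil
  q/2\rceil}$ annihilates the kernel and the cokernel of
$H_\g(M,\F)\to H_\g(M^f,\F)$.  If $\g$ is abelian and $M$ is compact,
then
\[S^{-1}H_\g(M,\F)\cong S^{-1}H_\g(M^\g,\F).\]
\end{introtheorem}

Here $S$ is the set of nonzero polynomials on $\g$.  See
Theorem~\ref{theorem;borel} and Corollary~\ref{corollary;abelian} for
fuller statements.  The exponent is optimal for every $q$.  Because
continuous actions are allowed, the theorem applies to the Molino
sheaf whether or not the strong Molino conjecture is true.  This gives
the following result, which is proved in~\cite[Theorems~D and~E]{C}
under the smoothness and neatness hypotheses.

\begin{introtheorem}\label{intro;closed}
Let $\F$ be any singular Riemannian foliation of a compact simply
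connected manifold $M$, and let $C$ be the union of its closed leaves.
Then
\[
\chi(C/\F)=\chi(M,\F)\qquad\text{and}\qquad\dim H(C/\F;\R)\le\dim
H(M,\F).
\]
\end{introtheorem}

Our other two theorems concern smooth actions, which are the actions
considered in~\cite{LS} and~\cite{C}.  Although $M^\g$ may be
singular, its position relative to the singular leaves is strongly
constrained (Theorem~\ref{theorem;dense}).

\begin{introtheorem}\label{intro;dense}
For a smooth isometric transverse action of an abelian Lie algebra on
a complete singular Riemannian foliation, the regular fixed leaves are
dense in $M^\g$.  Wherever $M^\g$ is a submanifold it is transverse to
the strata of $\F$.
\end{introtheorem}

In particular an isolated fixed leaf is never singular.  The
transversality is what makes Euler forms available in the singular
case.  In the next statement $\Or$ is a flat line bundle that extends
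Sergiescu's orientation bundle, and $\partial M$ is the part of $M$
lying over the boundary of the leaf space.  It is empty if $\F$ is
regular.

\begin{introtheorem}\label{intro;abbv}
In the situation of Theorem~\ref{intro;dense} let $M$ be compact.  Let
$\alpha$ be a $d_\g$-closed equivariant basic form with values in
$\Or$ that vanishes on $\partial M$.  Then
\[\fint_M\alpha=\sum_X\Res_X(i_X^*\alpha),\]
where $X$ runs over the components of $M^\g$ and $\Res_X$ is a
functional on the basic cohomology of $X$ that can be computed in an
arbitrarily small neighbourhood of $X$.  We have
\[\Res_X(\beta)=\fint_X\eta_X^{-1}\wedge\beta\]
if $X$ is a submanifold, and more generally if $\beta$ is supported in
the dense open part of $X$ where it is a submanifold.
\end{introtheorem}

Here $\fint$ is the transverse integral and $\eta_X$ is the
equivariant Euler form; see Theorem~\ref{theorem;abbv}.  For regular
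foliations this is the formula of~\cite{LS} without its two
orientability hypotheses.  The result falls short of the best
conceivable one in two respects.  For a class that cannot be moved off
the singular points of $X$ we express the residue as an integral over
a neighbourhood of $X$, and we do not know whether it also equals the
improper integral of $\eta_X^{-1}\wedge\beta$ for the Levi-Civita
Euler form.  Nor do we know whether Theorem~\ref{intro;dense} holds
for continuous actions.

Several ingredients are borrowed.  The homotheties are
Molino's~\cite{M}, and Caramello~\cite{C} used them to retract
neighbourhoods equivariantly onto leaf closures.  Localization by
means of a one-form dual to the vector field goes back to
Bott~\cite{B} and to~\cite{BV}, and the cutoff forms $\Pi_\chi$ of
\S\,\ref{section;abbv} are those of Paradan~\cite{P}.  The form of the
first theorem follows Hsiang~\cite[Ch.~III]{H}.  A short notation
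index appears at the end.

\section{Preliminaries}\label{section;preliminary}

This section fixes our conventions.  The definitions of an action and
of the Cartan complex are slightly wider than usual, so as to
accommodate the Molino sheaf.

\subsection{Singular Riemannian foliations}

Throughout, $M$ is a connected complete Riemannian manifold and $\F$
is a \emph{singular Riemannian foliation} of $M$.  Thus $\F$ is a
partition into connected immersed submanifolds $\F(x)$ such that each
tangent space $T_x\F$ is spanned by smooth vector fields tangent to
all leaves, and such that a geodesic perpendicular to one leaf is
perpendicular to every leaf it meets.  We call such geodesics
\emph{horizontal}, and we write $u\equiv v$ if $u-v\in T_x\F$.

We use the following facts from~\cite[\S\,6.2]{M}.  The function
$\dim\F(x)$ is lower semicontinuous.  The union $M_k$ of the
$k$-dimensional leaves is an embedded submanifold, whose components
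are called \emph{strata}.  On each stratum $\Sigma$ the foliation is
regular and the induced metric is bundle-like.  The leaves of maximal
dimension form a single open dense stratum $M_\reg$, and the other
strata, whose union we call $M_\sing$, have codimension at least two.
We let $q_\Sigma$ be the codimension of $\F|_\Sigma$ and put
$q=q_{M_\reg}$.  We call $M$ \emph{transversely compact} if the space
of leaf closures is compact.  In that case the basic cohomology
$H(M,\F)$ is finite-dimensional~\cite[Theorem~C]{C}.

\subsection{Transverse Lie algebra actions}

Let $\g$ be a finite-dimensional real Lie algebra.  We say that $\g$
is of \emph{compact type} if it has an invariant inner product.

\begin{definition}
An \emph{isometric transverse action} of $\g$ is a linear map
$\xi\mapsto\xi_M$ from $\g$ to the continuous vector fields on $M$
tangent to the strata, such that on each stratum the classes
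$\xi_M\bmod T\F$ are smooth transverse Killing fields and define a Lie
algebra homomorphism.  The action is \emph{smooth} if the $\xi_M$ are
smooth on $M$.
\end{definition}

We fix such an action.  The \emph{stabilizer} of $x$ is
$\g_x=\{\,\xi\mid\xi_{M,x}\equiv0\,\}$ and the \emph{fixed-leaf set}
is $M^\g=\{\,x\mid\g_x=\g\,\}$.  On each stratum $\xi_M$ has smooth
foliate representatives.  Their integral curves, together with the
leaves, generate an equivalence relation whose classes we call
\emph{orbits}.  A union of orbits is \emph{invariant}.  The
stabilizers along an orbit are conjugate under the adjoint
group~\cite[\S\,2.2]{LS}.

\begin{example}\label{example;molino}
The Molino sheaf of $M_\reg$ extends to a locally constant sheaf on
$M$ whose sections are represented by continuous vector fields.  On
each stratum it restricts onto the Molino sheaf of that stratum, which
consists of transverse Killing fields spanning the leaf closures.
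See~\cite[Lemma~6.5]{M} and~\cite[Theorem~9.8]{AC}.  If this sheaf is
constant, for instance if $M$ is simply connected, its global sections
form an abelian Lie algebra that acts in the above sense.  The orbit
closures of this action are the leaf closures, and its fixed leaves
are the closed leaves.
\end{example}

\subsection{Equivariant basic differential forms}

Forms may take values in a flat line bundle over $M$, which we omit
from the notation.  A smooth form $\alpha$ is \emph{basic} if $\alpha$
and $d\alpha$ are annihilated by contraction with all vectors tangent
to the leaves.  It suffices to check this on $M_\reg$.  We denote the
basic complex by $\Omega$ and from now on drop $\F$ from the notation
for cohomology.

For basic $\alpha$ the contraction $\iota(\xi)\alpha$ with $\xi_M$ is
a continuous form, and it is basic if it is smooth.  We call $\alpha$
\emph{admissible} if every finite sequence of the operations $d$ and
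$\iota(\xi)$ takes it to a smooth form.  The admissible forms make up
a subcomplex $\Omega_\adm$ of $\Omega$, closed under products, on
which $\iota(\xi)$ and $L(\xi)=[d,\iota(\xi)]$ obey the Cartan rules,
because they do so on $M_\reg$.  Smooth functions that are constant on
orbits are admissible.  \emph{For a smooth action
  $\Omega_\adm=\Omega$}, and we will see that the two complexes always
have the same cohomology.  We write $\Omega^\g$ for the invariant
admissible forms.  The \emph{Cartan complex} is
\[
\Omega_\g=(S\g^*\otimes\Omega_\adm)^\g,\qquad
(d_\g\alpha)(\xi)=d\alpha(\xi)-\iota(\xi)\alpha(\xi),
\]
and its cohomology is $H_\g(M)$.

Let $A$ be a closed invariant set.  A form \emph{vanishes on $A$} if
its pullback under every smooth map $p$ from a manifold to $M$ with
image in $A$ is zero.  Near each point of a dense open subset of its
domain such a map takes values in a single stratum, so it suffices to
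test maps into strata.  The local flow $\phi_s$ of a representative of
$\xi_M$ on a stratum preserves $A$.  Testing on the map
$(s,z)\mapsto\phi_s(p(z))$ shows that $\iota(\xi)\alpha$ vanishes on
$A$ if $\alpha$ is admissible and vanishes on $A$.

Hence, if $\K$ is any of the complexes $\Omega$, $\Omega_\adm$,
$\Omega^\g$, $\Omega_\g$, the elements that vanish on $A$ form a
subcomplex $I(A)$.  For closed invariant sets $B\subseteq A$ we put
\[\K(A,B)=I(B)/I(A),\qquad\K(A)=\K(A,\emptyset).\]
The cohomology of $\Omega(A,B)$ is $H(A,B)$ and that of
$\Omega_\g(A,B)$ is $H_\g(A,B)$.  We compare these groups with the
customary ones in Corollary~\ref{corollary;comparison}.

\section{Tubes and orbit closures}\label{section;tubes}

In this section we show that orbit closures are submanifolds, and that
they have tubular neighbourhoods whose homotheties respect both the
foliation and the action.  Lemma~\ref{lemma;homothety} is a version of
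Molino's homothetic transformation lemma~\cite[Lemma~6.2]{M}.  We
include proofs because our vector fields are only continuous and our
submanifolds may meet several strata.

\subsection*{Notation and conventions}

Let $Y$ be an embedded submanifold.  A \emph{tube} about $Y$ is the
diffeomorphic image $U$, under the normal exponential map, of a
fibrewise star-shaped open neighbourhood of the zero section.  On $U$
we define
\[
r(\exp v)=|v|,\qquad h_t(\exp v)=\exp(tv)\quad(0\le t\le1),\qquad
\rho=h_0\colon U\to Y.
\]
The function $r^2$ is smooth.  Off $Y$ the gradient of $r$ is the unit
tangent field of the radial geodesics.

\subsection*{Homotheties}

\begin{lemma}\label{lemma;homothety}
Suppose $T_x\F\subseteq T_xY$ for all $x\in Y$.  Then $r^2$ is basic
on $U$, and $Th_t(T_y\F)=T_{h_t(y)}\F$ for all $y\in U$ and $0\le
t\le1$.
\end{lemma}

\begin{proof}
The radial geodesics are horizontal, so $r^2$ is basic.  Let $y\in U$
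and let $\Delta$ be a small disc about $y$ in its leaf.  For the same
reason the distance $d_\Delta$ to $\Delta$ is constant along the
leaves near $y$.  Near $y$ we have $d_\Delta\ge|r-r(y)|$, with
equality at each point $z\ne y$ of a radial geodesic through $y$.
Both sides are constant on a small disc $\Delta'$ about $z$ in its
leaf, so equality holds on $\Delta'$.  Along the shortest segment from
a point of $\Delta'$ to $\Delta$ the function $r$ therefore changes at
unit rate, so that segment is radial.  It follows that the homothety
of ratio $r(y)/r(z)$ maps $\Delta'$ into $\Delta$.

If $y\notin Y$ this homothety is a local diffeomorphism, and
$\dim\F(z)\ge\dim\F(y)$ for $z$ near $y$, so its derivative maps
$T_z\F$ onto $T_y\F$.  By connectedness of the radial segments this
proves the claim for $t>0$.  If $y\in Y$ we obtain
$T\rho(T_z\F)\subseteq T_y\F$.  Equality holds for $z$ near $y$,
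because $T\rho$ is the identity on $T_y\F$ and this space is spanned
by smooth fields tangent to the leaves.  It then holds on the whole
fibre, because $\rho\circ h_t=\rho$.
\end{proof}

\begin{lemma}\label{lemma;clairaut}
Along a horizontal geodesic $\gamma$ the function
$\langle\xi_M,\dot\gamma\rangle$ is constant.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lemma;homothety} to a disc in the leaf through
$\gamma(t_0)$.  It shows that, for small $\delta$, each of the arcs
$\gamma(t_0-\delta,t_0)$ and $\gamma(t_0,t_0+\delta)$ lies in a single
stratum.  There $\gamma$ projects to a geodesic of the local leaf
space and $\xi_M$ to a Killing field, so the function is constant on
each arc.  Being continuous, it is constant near $t_0$.
\end{proof}

\begin{lemma}\label{lemma;equivariant}
Suppose that the leaves and the fields $\xi_M$ are tangent to $Y$.
Then $\xi_M$ annihilates $r^2$, and
$Th_t(\xi_{M,y})\equiv\xi_{M,h_t(y)}$ for $y\in U$ and $0\le t\le1$.
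In particular $\g_y=\g_{h_t(y)}\subseteq\g_{\rho(y)}$ for $t>0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lemma;clairaut}.  The gradient
$R$ of $r^2/2$ generates the homotheties, so it is tangent to the
strata.  On a stratum it is the gradient of a basic function
annihilated by the Killing field $\xi_M$, so it commutes with $\xi_M$
modulo $T\F$.  This proves the second claim for $t>0$.  With
$x=\rho(y)$ it follows that $T\rho(\xi_{M,y})\equiv
T\rho(\xi_{M,h_t(y)})$ modulo $T_x\F$.  As $t\to0$ the right-hand side
tends to $\xi_{M,x}$.
\end{proof}

\subsection*{Orbit closures}

\begin{lemma}\phantomsection\label{lemma;distance}
\begin{enumerate}
\item\label{item;distance}
The distance to a nonempty closed invariant set $A$ is constant on
each orbit.
\item\label{item;partition}
Each orbit closure is invariant and lies in a single stratum.  The
orbit closures partition $M$, and any two of them are equidistant.
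\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item;distance}~Let $c(s)$ be a smooth curve in a leaf, or an
integral curve of a representative of some $\xi_M$.  We may assume
that $c$ does not meet $A$.  Let $\gamma$ be a shortest geodesic from
$A$ to $c(s)$.  Since $A$ is invariant, $\gamma$ starts perpendicular
to the leaf and to all $\xi_M$.  By Lemma~\ref{lemma;clairaut} it ends
perpendicular to $\dot c(s)$.  The first variation formula gives
$d(c(s+\delta),A)\le d(c(s),A)+o(|\delta|)$ for $\delta$ of either
sign.  A continuous function with this property at every $s$ is
constant.

\eqref{item;partition}~An orbit in $M_k$ keeps a fixed positive
distance from the closed invariant set $M_{<k}=\bigcup_{j<k}M_j$.  So
its closure lies in $M_k$, where the local flows are smooth and
preserve it.  By~\eqref{item;distance} the distance to one orbit
closure is constant on any other, which implies the rest.
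\end{proof}

The orbit closures thus form a metric space $Z$.  The projection $M\to
Z$ maps balls onto balls of the same radius, so it is open and the
closed balls of $Z$ are compact.  Open or closed invariant subsets of
$M$ correspond to open or closed subsets of $Z$.

\begin{lemma}\label{lemma;tube}
Let $A$ be a closed invariant set and let $Q\subseteq A$ be a closed
invariant subset with compact image in $Z$.  Suppose that $A$ is a
submanifold in an invariant neighbourhood of $Q$.  For small
$\varepsilon>0$ put $V=\{\,a\in A\mid d(a,Q)<\varepsilon\,\}$.  Then
the normal vectors to $V$ of length $<\varepsilon$ define an invariant
tube $U$ about $V$, on which $r$ is the distance to $A$.
\end{lemma}

\begin{proof}
Call $y\notin A$ \emph{good} if $d(y',A)=d(y,A)+d(y,y')$ for some
$y'\ne y$.  By equidistance this property depends only on the orbit
closure of $y$.  Each point of $Q$ has a neighbourhood in which all
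points outside $A$ are good.  So for small $\varepsilon$ all points
outside $A$ within distance $2\varepsilon$ of $Q$ are good.

A geodesic normal to $V$ minimizes the distance to $A$ for a short
time.  It cannot cease to minimize at a good point $y$, because its
concatenation with a shortest segment from $y$ to $y'$ is minimizing
and hence unbroken.  So there are no cut points or focal points at
distance $<\varepsilon$, and $U$ is a tube on which $r=d(\cdot,A)$.
It consists of the points $y$ such that $d(y,A)=d(y,N)<\varepsilon$
for some orbit closure $N\subseteq V$, so it is invariant.
\end{proof}

\begin{proposition}\phantomsection\label{proposition;orbit}
\begin{enumerate}
\item\label{item;submanifold}
Every orbit closure is a closed embedded submanifold, and its small
metric neighbourhoods are tubes.
\item\label{item;unity}
Every cover of an invariant open set by invariant open sets has a
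subordinate smooth invariant partition of unity.
\item\label{item;complete}
Every stratum has a complete bundle-like metric for which the action
is isometric.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose inductively that~\eqref{item;submanifold} holds for the orbit
closures in $M_{<k}$.  Functions of $r$ then provide smooth invariant
bump functions with arbitrarily small supports about them.  By taking
locally finite sums we get smooth invariant functions $\varphi_n\ge0$
that are $\ge1$ on $M_{<k}$ and vanish at distance $\ge1/n$ from it.
The sum $\psi=\sum_n\varphi_n$ is smooth and invariant off $M_{<k}$
and tends to infinity at each point of $M_{<k}$.  Adding $d\psi^2$ to
the metric of a stratum $\Sigma\subseteq M_k$ makes it complete, keeps
it bundle-like and keeps the action isometric.  This
is~\eqref{item;complete}.

Now Molino's theory applies to $\Sigma$; see~\cite[\S\S\,3.2--3.3]{LS}.
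Let $\pi\colon P\to\Sigma$ be the transverse orthonormal frame bundle,
with structure group $K$.  The leaf closures in $P$ are the fibres of
a $K$-equivariant bundle $\varrho\colon P\to W$ over a complete
Riemannian manifold.  The action of $\g$ lifts to $P$ and descends to
$W$, where it integrates to an isometric action of a Lie group $G$
commuting with $K$.  The closure $H$ of the image of $G\times K$ in
the isometry group of $W$ acts properly.  The orbit closures in
$\Sigma$ are the sets $\pi(\varrho^{-1}(H\cdot w))$, so they are
embedded submanifolds.  Lemma~\ref{lemma;tube} completes the induction
step.  Finally, \eqref{item;unity} follows from the existence of bump
functions, since $Z$ is locally compact and paracompact.
\end{proof}

\begin{lemma}\label{lemma;finite}
If $\g$ is abelian, every point has a neighbourhood in which only
finitely many stabilizers occur.  If in addition $Z$ is compact, only
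finitely many occur in $M$.
\end{lemma}

\begin{proof}
We use descending induction on $c(x)=\dim\F(x)+\dim(\g/\g_x)$.  Let
$x\in M_k$ and $\h=\g_x$.  The stabilizer contains $\h$ on the orbit
closure $N$ of $x$.  Since every orbit in $N$ is dense, it equals $\h$
there.  By Lemma~\ref{lemma;equivariant}, $\g_y\subseteq\h$ for $y$
near $x$.  So near $x$ we have $c(y)\ge c(x)$, with equality exactly
on $Y=M_k\cap M^\h$.  This set is a submanifold, being the zero set of
transverse Killing fields on $M_k$~\cite[\S\,4]{LS}, and it is
invariant.

Take a small closed normal disc bundle over a compact neighbourhood of
$x$ in $Y$.  By Lemma~\ref{lemma;equivariant} every stabilizer in it
other than $\h$ occurs on its sphere bundle.  The sphere bundle is
compact and $c>c(x)$ on it, so the induction hypothesis applies.  The
last assertion holds because $M\to Z$ is open.
\end{proof}

\section{Borel-Atiyah-Segal localization}\label{section;borel}

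In this section we prove Theorems~\ref{intro;borel}
and~\ref{intro;closed}.  The fixed-leaf set may have no tubular
neighbourhood.  We therefore work with sheaves on $Z$, which requires
only the tubes about individual orbit closures.

\subsection*{Notation and conventions}

We call a closed invariant set $A$ \emph{conical} if each orbit
closure $N\subseteq A$ has a tube $U$ such that $h_t(A\cap U)\subseteq
A$ for all $t$.  Finite intersections of conical sets are conical.  By
Lemmas~\ref{lemma;homothety} and~\ref{lemma;equivariant} the sets
$M_\sing$ and $M^\g$ are conical.

Evaluating $\K(A,B)$ on invariant open sets gives a complex of sheaves
on $Z$, which is bounded below and is fine by
Proposition~\ref{proposition;orbit}\eqref{item;unity}.  We will use
the standard \emph{comparison principle}~\cite[Chs.~II and~IV]{Br}: a
morphism of such complexes that is a quasi-isomorphism on stalks is a
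quasi-isomorphism on global sections, and on compactly supported
sections over any open set.

\subsection*{The Poincar\'e lemma}

\begin{lemma}\label{lemma;poincare}
Let $B\subseteq A$ be conical and let $N$ be an orbit closure.  If
$N\subseteq A\backslash B$, restriction to $N$ is a quasi-isomorphism
from the stalk of $\K(A,B)$ at $N$ to the corresponding complex of the
regular foliation $\F|_N$.  Otherwise the stalk is acyclic.
\end{lemma}

\begin{proof}
Let $U$ be a small tube about $N$ and $i\colon N\to U$ the inclusion.
Pulling back by $(t,y)\mapsto h_t(y)$ and integrating over $t$ defines
an operator $\kappa$ with
\begin{equation}\label{equation;homotopy}
d\kappa+\kappa d=\id-\rho^*i^*.
\end{equation}
By Lemma~\ref{lemma;homothety}, $\kappa$ and $\rho^*$ preserve basic
forms.  By Lemma~\ref{lemma;equivariant},
\[
\iota(\xi)\kappa\alpha=-\kappa\iota(\xi)\alpha,\qquad
\iota(\xi)\rho^*\beta=\rho^*\iota(\xi)\beta
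\]
as continuous forms, for $\alpha$ basic on $U$ and $\beta$ basic on
$N$.  Since $N$ lies in a stratum, $\iota(\xi)\beta$ is smooth.  So
$\rho^*\beta$ is always admissible.  These identities
and~\eqref{equation;homotopy} show that $\kappa$ preserves admissible
forms and commutes with $L(\xi)$.  Thus $i^*$ is a homotopy
equivalence for each of the four complexes $\K$.

If $N\subseteq A$, then $\kappa$ preserves $I(A)$, because $A$ is
conical, and $i^*$ annihilates $I(A)$.  So the stalk of $I(A)$ is
acyclic.  If $N\not\subseteq A$, it is the whole stalk of $\K$.  The
same holds for $B$, and the lemma follows.
\end{proof}

\begin{corollary}\label{corollary;comparison}
Let $B\subseteq A$ be conical.
\begin{enumerate}
\item
The inclusion $\Omega_\adm(A,B)\to\Omega(A,B)$ is a quasi-isomorphism.
\item\label{item;intrinsic}
If $A$ is a submanifold and the action is smooth, then $H(A)$ and
$H_\g(A)$ are the usual basic and equivariant basic cohomology of
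$(A,\F|_A)$.
\item\label{item;trivial}
If $\g$ is abelian and $A\subseteq M^\g$, then $H_\g(A,B)\cong
S\g^*\otimes H(A,B)$.
\item\label{item;cech}
If $A$ consists of closed fixed leaves and the coefficients are
trivial, then $H(A)$ is the \v{C}ech cohomology $H(A/\F;\R)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each assertion follows from Lemma~\ref{lemma;poincare} and the
comparison principle.  For~\eqref{item;intrinsic} note that $\kappa$
also operates on the basic forms of $A\cap U$.
For~\eqref{item;trivial} note that $\iota(\xi)\alpha$ vanishes on $A$
for all admissible $\alpha$, so that
$\Omega_\g(A,B)=S\g^*\otimes\Omega^\g(A,B)$ with differential $d$.
Moreover all basic forms on an orbit closure in $A$ are invariant, so
$\Omega^\g(A,B)\to\Omega(A,B)$ is a quasi-isomorphism.
For~\eqref{item;cech} note that the basic complex of a single leaf is
$\R$.
\end{proof}

\subsection*{Contravariant localization}

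\begin{lemma}\label{lemma;one-form}
Let $\g$ be of compact type and let $f\in(S\g^*)^\g$.  The set
$M^f=\{\,x\mid f|_{\g_x}\ne0\,\}$ is conical.  On its complement there
is a real-valued form $\lambda\in(S\g^*\otimes\Omega^1_\adm)^\g$ such
that $\iota(\xi)\lambda(\xi)=f(\xi)$ for all $\xi\in\g$.
\end{lemma}

\begin{proof}
Let $N$ be an orbit closure.  The function $\dim\g_x$ is upper
semicontinuous on $N$ and constant on orbits, each of which is dense.
So it is constant, and $\g_x$ depends smoothly on $x\in N$.  Hence
$N\backslash M^f$ is closed and invariant, so it is empty or equal to
$N$.  Lemma~\ref{lemma;equivariant} now shows that $M^f$ is closed and
conical.

Suppose $N$ is disjoint from $M^f$.  The action map $\g\to T_xN/T_x\F$
has constant rank.  Let $\theta_x$ be its inverse on its image, with
values in $\g_x^\perp$, extended by zero on the orthogonal complement
of the image.  As the transverse metric and the inner product on $\g$
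are invariant, $\theta$ is a smooth equivariant $\g$-valued basic
one-form on $N$.  It satisfies $\xi-\theta_x(\xi_M)\in\g_x$.  Put
\[
\lambda_N(\xi)=\int_0^1(Df)_{\xi-s\theta(\xi_M)}\circ\theta\;ds.
\]
This form is basic, equivariant and polynomial in $\xi$, and
\[
\iota(\xi)\lambda_N(\xi)=f(\xi)-f\bigl(\xi-\theta(\xi_M)\bigr)=f(\xi).
\]
So $\rho^*\lambda_N$ has the required properties on a tube about $N$.
An invariant partition of unity combines these forms into $\lambda$.
\end{proof}

\begin{theorem}\label{theorem;borel}
Let $\g$ be of compact type, let $f\in(S\g^*)^\g$, and put $k=\lceil
q/2\rceil$.  Let $A$ and $B$ be conical sets with $A\supseteq M^f$.
Then $f^k$ annihilates $H_\g(B,A\cap B)$, and hence the kernel and the
cokernel of the restriction map $H_\g(B)\to H_\g(A\cap B)$.
\end{theorem}

\begin{proof}
We may assume $f\ne0$.  The form $\lambda$ of
Lemma~\ref{lemma;one-form} satisfies $d_\g\lambda=d\lambda-f$.  So
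$d\lambda$ is $d_\g$-closed, which means that
$\iota(\xi)d\lambda(\xi)=0$.  If $f(\xi)\ne0$, then $\xi_M$ is nowhere
tangent to the leaves outside $M^f$.  At a regular point the basic
two-form $d\lambda(\xi)$ therefore has rank at most $q-1<2k$.  By
continuity $(d\lambda)^k=0$.  Consequently
\[
f^k=d_\g\mu\quad\text{on $M\backslash A$, where}\quad
\mu=-\lambda\wedge\sum_{j=0}^{k-1}f^{k-1-j}(d\lambda)^j.
\]

Let $J$ be the subsheaf of $\Omega_\g(B)$ of sections that are zero
near $A$.  It is fine, and it is contained in $\Omega_\g(B,A\cap B)$.
The two complexes agree outside $A$.  At points of $A$ the first has
zero stalks and the second has acyclic stalks, by
Lemma~\ref{lemma;poincare}.  So $J$ computes $H_\g(B,A\cap B)$.
Multiplication by $\mu$ is defined on $J$ and is a null-homotopy of
multiplication by $f^k$.  The last assertion follows from the long
exact sequence of the pair.
\end{proof}

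\begin{corollary}\label{corollary;abelian}
Let $\g$ be abelian, let $Z$ be compact, and let $\FF=S^{-1}S\g^*$ be
the fraction field of $S\g^*$.  For every conical set $B$, restriction
induces an isomorphism
\[
S^{-1}H_\g(M,B)\cong S^{-1}H_\g(M^\g,M^\g\cap B)\cong\FF\otimes
H(M^\g,M^\g\cap B).
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma;finite} some nonzero product $f$ of linear forms
vanishes on every stabilizer other than $\g$.  Then $M^f=M^\g$.  Apply
Theorem~\ref{theorem;borel} to $M$ and to $B$, and use the five lemma
and Corollary~\ref{corollary;comparison}\eqref{item;trivial}.
\end{proof}

This proves Theorem~\ref{intro;borel}.

\begin{remark}
The exponent cannot be lowered.  Let $\g=\R$, with coordinate $u$, act
by scalar rotations on $\C^k$.  Foliate the unit spheres
$S^{2k-1}\subseteq\C^k$ and $S^{2k}\subseteq\C^k\times\R$ by points.
For the first the kernel of the restriction map is $\R[u]/(u^k)$, and
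for the second the cokernel is $\R[u]/(u^k)$.
\end{remark}

\begin{remark}
If $M$ is transversely compact and the action is effective on
$M_\reg$, then $\g$ is automatically of compact type.  Indeed, let
$\|\xi\|$ be the supremum over $M_\reg$ of the length of the normal
component of $\xi_M$.  It is finite, because this length is constant
on leaves and some compact set meets every leaf.  The flows of the
action are complete on $M_\reg$ by
Proposition~\ref{proposition;orbit}\eqref{item;complete}, and they are
transverse isometries.  So the adjoint group preserves the norm
$\|\cdot\|$ and therefore an inner product.
\end{remark}

\subsection*{Betti numbers and closed leaves}

In this subsection the coefficients are trivial.

\begin{theorem}\label{theorem;betti}
Let $\g$ be abelian and $M$ transversely compact.  Then $H(M^\g)$ is
finite-dimensional, and
\[
\dim H^\even(M)-\dim H^\even(M^\g)=\dim H^\odd(M)-\dim
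H^\odd(M^\g)\ge0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma;finite} a generic line in $\g$ has the same fixed
leaves as $\g$, so we may assume $S\g^*=\R[u]$.

We claim that $\Omega^\g\to\Omega$ is a quasi-isomorphism.  By
Lemma~\ref{lemma;poincare} it suffices to prove this for the regular
foliation of an orbit closure $N$, where it follows by averaging
(compare~\cite{L}).  Let $P$ and $W$ be the frame bundle and the
Molino manifold of $N$; then $W$ is compact.  The basic forms on $P$
are a free $C^\infty(W)$-module on the monomials in the components of
the solder form and the Levi-Civita connection, which are invariant.
So the flow of $\g$ acts on the basic complex of $N$ through
isometries of $W$, and this extends to a continuous action of a torus
in which the flow is dense.  The exact basic forms have finite
codimension in the closed ones, so they form a closed subspace.  The
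flow acts trivially on cohomology, hence so does the torus.  Averaging
over the torus proves the claim.

The sequence $0\to u\Omega_\g\to\Omega_\g\to\Omega^\g\to0$ now
exhibits $H(M)$ as an extension of the kernel of $u$ on $H_\g(M)$,
with its parity reversed, by the cokernel of $u$.  In particular the
graded $\R[u]$-module $H_\g(M)$ is finitely generated, so it is a
direct sum of cyclic graded modules.  Each free summand contributes
one dimension to $H(M)$, of its own parity.  By
Corollary~\ref{corollary;abelian} these summands account for $\dim
H^\even(M^\g)$ and $\dim H^\odd(M^\g)$.  Each torsion summand
contributes one even and one odd dimension.
\end{proof}

Applying this to Example~\ref{example;molino} and using
Corollary~\ref{corollary;comparison}\eqref{item;cech} gives the
following statement, which contains Theorem~\ref{intro;closed}.

\begin{corollary}
Suppose that $M$ is transversely compact and that the Molino sheaf of
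$\F$ is constant.  Let $C$ be the union of the closed leaves.  Then
$\chi(C/\F)=\chi(M,\F)$ and $\dim H(C/\F;\R)\le\dim H(M,\F)$.  In
particular $\F$ has a closed leaf if its basic Euler characteristic is
nonzero.
\end{corollary}

\section{The fixed-leaf set}\label{section;fixed}

In this section we prove Theorem~\ref{intro;dense}.  The idea is that
a certain form of top degree on a small normal sphere has a nonzero
integral.  Because this form is basic, the sphere cannot be everywhere
tangent to a leaf direction.

\subsection*{Notation and conventions}

From now on $\g$ is abelian and the action is smooth.  We denote by
$M^\g_\circ$ the set of points of $M^\g$ near which $M^\g$ is a
submanifold.  It is open in $M^\g$.  It is invariant, since the orbits
in $M^\g$ are leaves and the flows of fields tangent to the leaves
preserve $M^\g$.  It contains $M^\g\cap M_\reg$
by~\cite[\S\,4]{LS}.

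\subsection*{Regular fixed leaves}

Let $Y$ be a submanifold to which the leaves and the action are
tangent, and let $x\in Y$ be a fixed point.  We identify the fibre
$D=\rho^{-1}(x)$ of a small tube with a ball in the normal space
$E=(T_xY)^\perp$, and we assume $E\ne0$.

\begin{lemma}\label{lemma;sphere}
Suppose that $\xi\in\g$ satisfies $\xi\notin\g_y$ for all $y\in
D\backslash\{x\}$.
\begin{enumerate}
\item\label{item;sphere}
The dimension of $E$ is an even number $2l$.  Let $\lambda$ be a basic
one-form defined near $D\backslash\{x\}$ with $\iota(\xi)\lambda=1$
and $\iota(\xi)d\lambda=0$.  Then the integral of
$\lambda\wedge(d\lambda)^{l-1}$ over a sphere in $D$ centred at $x$ is
nonzero, and it is independent of $\lambda$ and of the radius.
\item\label{item;tangent}
The space $E$ is tangent to the stratum $\Sigma$ of $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth fields $v_j$ tangent to the leaves that form a basis of
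$T_x\F$ at $x$.  For $y\in D$ near $x$ the vectors $T\rho(v_{j,y})$
form a basis of $T_x\F$ by Lemma~\ref{lemma;homothety}, and
$T\rho(\xi_{M,y})\in T_x\F$ by Lemma~\ref{lemma;equivariant}.  So
there are smooth functions $c_j$ near $x$ in $D$ such that
$w=\xi_M-\sum_jc_jv_j$ is tangent to $D$.  The field $w$ vanishes at
$x$ and annihilates $r^2$, so its linear part $w_0$ is a
skew-symmetric endomorphism of $E$.  The same two lemmas show that
$t^{-1}w(ty)\equiv\xi_{M,y}$ modulo $T_y\F$ for small $t>0$.  Letting
$t\to0$ we get
\begin{equation}\label{equation;linear}
w_0(y)\equiv\xi_{M,y}\qquad\text{for all $y\in D$}.
\end{equation}

\eqref{item;sphere}~By~\eqref{equation;linear}, $w_0$ is invertible.
So $\dim E=2l$, and in suitable polar coordinates
$w_0=\sum_ja_j\,\partial/\partial\phi_j$ with all $a_j\ne0$.  Let
$S_x$ be the sphere.  Since $\lambda$ is basic,
\eqref{equation;linear} gives $\iota(w_0)\lambda=1$ and
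$\iota(w_0)d\lambda=0$ on $S_x$.  The form
$\lambda_0=r^{-2}\sum_ja_j^{-1}r_j^2\,d\phi_j$ has the same two
properties, and so does $\lambda_s=\lambda_0+s(\lambda-\lambda_0)$.
By Stokes' theorem
\[
\frac{d}{ds}\int_{S_x}\lambda_s\wedge(d\lambda_s)^{l-1}=
l\int_{S_x}(\lambda-\lambda_0)\wedge(d\lambda_s)^{l-1}.
\]
The last integrand has top degree and is annihilated by $\iota(w_0)$,
so it is zero.  Therefore
\[
\int_{S_x}\lambda\wedge(d\lambda)^{l-1}=
\int_{S_x}\lambda_0\wedge(d\lambda_0)^{l-1}=
\pm\frac{(2\pi)^l}{a_1\cdots a_l}\ne0.
\]

\eqref{item;tangent}~A form $\lambda$ as in~\eqref{item;sphere}
exists, by Lemma~\ref{lemma;one-form} applied to the line $\R\xi$.  So
the basic form $\lambda\wedge(d\lambda)^{l-1}$ restricts to a volume
form on a nonempty open subset of $S_x$.  At a point $y$ of this
subset $T_y\F\cap T_yS_x=0$.  The kernel of the surjection
$T\rho\colon T_y\F\to T_x\F$ lies in $T_yS_x$, because $r^2$ is basic.
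Hence $\dim\F(y)=\dim\F(x)$.  By Lemma~\ref{lemma;homothety} the
segment from $x$ to $y$ lies in $\Sigma$.  Such segments span $E$.
\end{proof}

\begin{theorem}\label{theorem;dense}
Let $\g$ be abelian and let the action be smooth.
\begin{enumerate}
\item\label{item;dense}
The set $M^\g\cap M_\reg$ is dense in $M^\g$.
\item\label{item;transverse}
The submanifold $M^\g_\circ$ has even codimension and is transverse to
every stratum.  The projection $\rho$ of a tube about an open subset
of $M^\g_\circ$ maps each $T_y\F$ isomorphically onto
$T_{\rho(y)}\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma;finite}, if a small punctured fibre
$D\backslash\{x\}$ contains no fixed point, then a generic $\xi$
satisfies the hypothesis of Lemma~\ref{lemma;sphere}.

\eqref{item;dense}~Let $x$ be a fixed point in a singular stratum
$\Sigma$, and take $Y=\Sigma$.  The conclusion of
Lemma~\ref{lemma;sphere}\eqref{item;tangent} is then impossible.  So
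$D\backslash\{x\}$ contains fixed points arbitrarily close to $x$, and
these lie on leaves of larger dimension.  Descending induction on the
dimension of the leaf proves the assertion.

\eqref{item;transverse}~Take $Y=M^\g_\circ$.
Lemma~\ref{lemma;sphere} gives the first sentence.  Let $x\in Y\cap
M_k$.  For $y\in M_k$ near $x$ we have $\dim\F(\rho(y))\le k$ by
Lemma~\ref{lemma;homothety} and $\dim\F(\rho(y))\ge k$ by
semicontinuity.  So $M_k\subseteq\rho^{-1}(Y\cap M_k)$ near $x$.  By
transversality these two submanifolds have the same dimension, so they
coincide near $x$.  Using the homotheties we conclude that the whole
fibre over $x$ lies in $M_k$.  The surjections $T_y\F\to T_x\F$ are
therefore isomorphisms.
\end{proof}

\begin{example}\label{example;sphere}
Foliate $S^4\subseteq\C^2\times\R$ by the orbits of scalar
multiplication by the unit circle, and let $\g=\R$ rotate the first
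coordinate.  The two poles are singular leaves.  The fixed-leaf set
$\{z_1z_2=0\}$ is a union of two $2$-spheres that cross at the poles,
and $M^\g_\circ$ is the complement of the poles in this union.
\end{example}

\section{Atiyah-Bott-Berline-Vergne localization}\label{section;abbv}

In this section we extend transverse integration from the regular
stratum to all of $M$, construct Euler forms along $M^\g_\circ$, and
prove Theorem~\ref{intro;abbv}.

\subsection*{Notation and conventions}

We keep the assumptions of \S\,\ref{section;fixed}, and we assume that
$M$ is transversely compact.  A form on an invariant set is
\emph{compactly supported} if its support has compact image in $Z$.
We extend scalars from $S\g^*$ to its fraction field $\FF$ whenever
necessary.

By a \emph{fixed tube} we mean a tube $\rho\colon U\to V$ given by
Lemma~\ref{lemma;tube} with $A=M^\g$ and $Q\subseteq M^\g_\circ$.  We
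treat the components of $V$ one at a time.  Once its fibres are
oriented, a fixed tube has a fibre integration map $\rho_*$.  By
Theorem~\ref{theorem;dense}\eqref{item;transverse} this map takes
basic forms to basic forms, and forms that vanish on $M_\sing$ to
forms that vanish on $V\cap M_\sing$.  Since $\xi_M$ is congruent to a
field tangent to the fibres, $\rho_*d_\g=d\rho_*$.

\subsection*{Transverse integration}

By Proposition~\ref{proposition;orbit}\eqref{item;complete} the
foliation of $M_\reg$ is complete, so Sergiescu's theory~\cite{S}
applies to it (see also~\cite[\S\,6.2]{LS}).  It provides a flat line
bundle $\Or$, built from the orientation bundle of the normal bundle
and the determinant of the Molino sheaf.  It also provides a
functional $\fint_{M_\reg}$ on compactly supported $\Or$-valued basic
$q$-forms, which vanishes on differentials of compactly supported
basic forms.  The hypotheses of~\cite{LS} make $\Or$ trivial.

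\begin{lemma}
The flat bundle $\Or$ extends uniquely to $M$.  Every singular stratum
satisfies $q_\Sigma\le q-1$.
\end{lemma}

\begin{proof}
Take a small tube about a singular stratum $\Sigma\subseteq M_k$.  At
a regular point $y$ the map $(\rho,r)$ induces a surjection from
$T_yM/T_y\F$ onto $(T\Sigma/T\F)_{\rho(y)}\oplus\R$.  This gives the
inequality.

The map $\pi_1(M_\reg)\to\pi_1(M)$ is surjective, and its kernel is
normally generated by the small normal circles about the strata of
codimension two.  Let $\Sigma$ be such a stratum.  The nearby leaves
outside $\Sigma$ have dimension $>k$, so by
Lemma~\ref{lemma;homothety} they have dimension $k+1$ and are tangent
to the normal circles.  Near a circle the foliation is defined by a
single submersion, formed from $r$ and the composite of $\rho$ with a
local defining submersion of $\F|_\Sigma$.  So the circle is a
leafwise loop with trivial holonomy.  Along a leafwise loop the normal
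bundle and the Molino sheaf are transported by the holonomy.  Hence
$\Or$ has trivial monodromy around the circle.
\end{proof}

We define the \emph{boundary} $\partial M$ to be the closure of the
union of the strata with $q_\Sigma=q-1$.  For $S^2$ foliated by
circles of latitude it consists of the poles, which are the endpoints
of the leaf space.  The homotheties $h_t$ of
Lemma~\ref{lemma;homothety} with $t>0$ are open embeddings that
preserve leaf dimension.  So they preserve $\partial M$, as does their
limit $\rho$.  In particular $\partial M$ is conical.

Let $Y$ be a co-oriented component of $M^\g\cap M_\reg$.  Its normal
bundle has a basic Thom form $\tau_0$, and
$\beta\mapsto\tau_0\wedge\rho^*\beta$ is a homotopy inverse of
$\rho_*$ on vertically compactly supported basic
forms~\cite[\S\S\,4--5]{LS2}.  The homotopy is given by a fibrewise
formula, so it allows flat coefficients and preserves supports in the
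base.  Following~\cite[\S\,6.2]{LS}, the transverse integral over $Y$
is determined by $\fint_Y\beta=\fint_{M_\reg}\tau_0\wedge\rho^*\beta$,
with $\tau_0$ supported in a tube over the support of $\beta$.  Thus
\begin{equation}\label{equation;regular-fubini}
\fint_{M_\reg}\gamma=\fint_Y\rho_*\gamma
\end{equation}
for $\Or$-valued basic $q$-forms $\gamma$ compactly supported in the
regular part of a fixed tube.

\begin{proposition}\label{proposition;integral}
Let $V$ be an invariant open subset of $M$, or of a co-oriented
component of $M^\g_\circ$, and let $n$ be the codimension of $\F$ on
$V\cap M_\reg$.
\begin{enumerate}
\item\label{item;stokes}
The transverse integral over $V\cap M_\reg$ extends uniquely to a
functional $\fint_V$ on compactly supported $\Or$-valued basic
$n$-forms on $V$ such that $\fint_Vd\gamma=0$ whenever $\gamma$ is
basic, is compactly supported and vanishes on $V\cap\partial M$.
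\item\label{item;fubini}
If $\gamma$ is an $\Or$-valued basic $q$-form compactly supported in a
fixed tube $U\to V$, then $\fint_M\gamma=\fint_V\rho_*\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item;stokes}~Let $A=M$ in the first case and $A=M^\g$ in the
second.  In the second case a basic form on $V$ extends to a tube by
$\rho^*$, so $\Omega(A)$ restricts to the basic complex of $V$.  By
transversality $\F$ has codimension $n-(q-q_\Sigma)$ on $V\cap\Sigma$.
So every basic $n$-form on $V$ vanishes on $V\cap M_\sing$, and so
does every basic $(n-1)$-form that vanishes on $V\cap\partial M$.  The
space of $n$-forms modulo the forms $d\gamma$ in question is therefore
the $n$-th compactly supported cohomology of $\Omega(A,A\cap M_\sing)$
over $V$.  By Lemma~\ref{lemma;poincare} and the comparison principle,
the subcomplex of forms that are zero near $M_\sing$ has the same
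cohomology.  This is the top compactly supported basic cohomology of
$V\cap M_\reg$, on which the transverse integral is defined.

\eqref{item;fubini}~The proof of~\eqref{item;stokes}, applied to $U$,
gives $\gamma=\gamma_0+d\gamma_1$.  Here $\gamma_0$ is compactly
supported in $U\cap M_\reg$, and $\gamma_1$ is compactly supported in
$U$ and vanishes on $M_\sing$.  Then $d\gamma_1$ contributes to
neither side, and~\eqref{equation;regular-fubini} applies
to~$\gamma_0$.
\end{proof}

We extend $\fint$ by zero in the other degrees and linearly over
$\FF$.  Since basic forms of degree $q+1$ vanish, $\fint_M$ descends
to the $\Or$-valued cohomology $H_\g(M,\partial M)$.

\subsection*{Euler forms}

Fix a nonzero polynomial $f$ with $M^f=M^\g$, and a form $\lambda$ as
in Lemma~\ref{lemma;one-form}.  Fix $\xi_0$ with $f(\xi_0)\ne0$.
Lemma~\ref{lemma;sphere}\eqref{item;sphere} applies to the form
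$\lambda(\xi_0)/f(\xi_0)$ at every point of $M^\g_\circ$.  The
integral in that lemma varies continuously, so its sign defines a
co-orientation of $M^\g_\circ$, which we use from now on.

Outside $M^\g$ the form
\[
b=\lambda\wedge(d_\g\lambda)^{-1}=
-\lambda\wedge\sum_{j\ge0}f^{-j-1}(d\lambda)^j
\]
satisfies $d_\g b=1$.  For a smooth invariant function $\chi$ that is
locally constant near $M^\g$ we put
\[\Pi_\chi=\chi+d\chi\wedge b.\]
This form is $d_\g$-closed and equals $\chi$ near $M^\g$.  If $\chi=1$
near $M^\g$, then $1-\Pi_\chi=d_\g((1-\chi)b)$.

Let $\rho\colon U\to V$ be a fixed tube.  A \emph{Thom form} is a
$d_\g$-closed equivariant basic form $\tau$ on $U$, with coefficients
in $\FF$ and vertically compact support, such that $\rho_*\tau=1$.
Its restriction $\eta$ to $V$ is an \emph{Euler form}.  For regular
foliations these include the Euler forms of~\cite[\S\,6.3]{LS}.

\begin{proposition}\label{proposition;euler}
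Thom forms exist.  Let $\chi$ be a function of $r$ that equals $1$
near $V$ and has vertically compact support in $U$.  Then every Euler
form $\eta$ is invertible, and $\eta^{-1}$ is cohomologous to
$\sigma=\rho_*\Pi_\chi$.
\end{proposition}

\begin{proof}
The case of codimension zero is trivial.  Otherwise let $D$ be the
fibre over $x$, of dimension $2l$.  By~\eqref{equation;linear} the
form $(d\lambda)^l$ restricts to zero on $D\backslash\{x\}$.  So the
component of $\sigma$ of form degree zero is
\[
\sigma_0=-f^{-l}\int_Dd\chi\wedge\lambda\wedge(d\lambda)^{l-1}=
f^{-l}\int_{S_x}\lambda\wedge(d\lambda)^{l-1}.
\]
It is locally constant because $\sigma$ is closed, and it is nonzero
by Lemma~\ref{lemma;sphere}\eqref{item;sphere}.  Hence $\sigma$ is
invertible, and $\Pi_\chi\wedge\rho^*\sigma^{-1}$ is a Thom form.

Now let $\tau$ be any Thom form and $\eta$ its restriction.  The
operator $\kappa$ of~\eqref{equation;homotopy}, formed for the tube
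$U$, gives $\tau-\rho^*\eta=d_\g\kappa\tau$.  Therefore
\[
\tau-\Pi_\chi\wedge\rho^*\eta=
d_\g\bigl((1-\chi)b\wedge\tau+\Pi_\chi\wedge\kappa\tau\bigr).
\]
The primitive has vertically compact support.  Applying $\rho_*$ shows
that $1-\sigma\wedge\eta$ is $d$-exact.  So $\sigma_0\eta_0=1$, the
form $\eta$ is invertible, and
$\eta^{-1}-\sigma=\eta^{-1}\wedge(1-\sigma\wedge\eta)$ is exact.
\end{proof}

\subsection*{Covariant localization}

The set $M^\g$ meets a small tube about any of its orbit closures in a
connected set.  So it has finitely many components $X$, each of which
is conical.  By Corollary~\ref{corollary;abelian}, with coefficients
in $\Or$,
\[
S^{-1}H_\g(M,\partial M)\cong\bigoplus_X\FF\otimes H(X,X\cap\partial
M).
\]
We define the \emph{residue} $\Res_X$ to be the restriction of
$\fint_M$ to the summand belonging to $X$.

\begin{theorem}\label{theorem;abbv}
Let $M$ be transversely compact, and let an abelian Lie algebra $\g$
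act smoothly, isometrically and transversely on $(M,\F)$.  For every
$d_\g$-closed $\Or$-valued equivariant basic form $\alpha$ that
vanishes on $\partial M$,
\[\fint_M\alpha=\sum_X\Res_X(i_X^*\alpha).\]
The residues are computed as follows.
\begin{enumerate}
\item\label{item;local}
Let $\alpha$ be a form of this kind defined only on an invariant
neighbourhood of $X$.  Let $\chi$ be a smooth invariant function
supported in that neighbourhood, equal to $1$ near $X$ and to $0$ near
the other components.  Then
\[\Res_X(i_X^*\alpha)=\fint_M\Pi_\chi\wedge\alpha.\]
\item\label{item;euler}
Let $\beta$ be a closed $\Or$-valued basic form compactly supported in
$X\cap M^\g_\circ$ that vanishes on $\partial M$.  Let $\eta$ be an
Euler form on a neighbourhood $V$ of its support.  Then
\[\Res_X(\beta)=\fint_V\eta^{-1}\wedge\beta.\]
\item\label{item;smooth}
If every component $X$ is a submanifold, then
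\[\fint_M\alpha=\sum_X\fint_X\eta_X^{-1}\wedge i_X^*\alpha.\]
This is so in particular if $\F$ is regular or if there are only
finitely many fixed leaves.
\end{enumerate}
\end{theorem}

\begin{proof}
The first formula restates the definition of the residues.

\eqref{item;local}~The form $\Pi_\chi\wedge\alpha$, extended by zero,
is $d_\g$-closed and vanishes on $\partial M$.  It restricts to
$i_X^*\alpha$ on $X$ and to zero on the other components.

\eqref{item;euler}~Take a fixed tube $U\to V$ with $Q$ the support of
$\beta$, and take $\chi$ as in Proposition~\ref{proposition;euler}.
The form $\Pi_\chi\wedge\rho^*\beta$ is compactly supported in $U$ and
$d_\g$-closed, and its restriction to $M^\g$ is $\beta$.  It vanishes
on $\partial M$, because $\rho$ preserves $\partial M$.  By
Propositions~\ref{proposition;integral} and~\ref{proposition;euler},
\[
\Res_X(\beta)=\fint_M\Pi_\chi\wedge\rho^*\beta=
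\fint_V\sigma\wedge\beta=\fint_V\eta^{-1}\wedge\beta.
\]

\eqref{item;smooth}~Here $X\subseteq M^\g_\circ$ has compact image in
$Z$, so~\eqref{item;euler} applies to $i_X^*\alpha$ with $V=X$.  If
$\F$ is regular, or if there are finitely many fixed leaves, then
$M^\g\subseteq M_\reg$ by
Theorem~\ref{theorem;dense}\eqref{item;dense}, and so $M^\g$ is a
submanifold.
\end{proof}

\begin{remark}
The differential $d_\g$ reverses the parity of the form degree, so
$\Res_X$ vanishes on classes whose degree differs in parity from $q$.
Part~\eqref{item;euler} therefore determines $\Res_X$ whenever the
classes of the same parity as $q$ have representatives supported in
$M^\g_\circ$.  In Example~\ref{example;sphere} we have $q=3$ and
$\partial M=\emptyset$, and $M^\g/\F$ is a circle made of two arcs.
Only its first cohomology contributes, so the Euler forms along the
two open arcs give the whole formula, although $M^\g$ is singular.
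\end{remark}

\begin{remark}
Theorem~\ref{theorem;abbv} also evaluates integrals for smooth actions
of an arbitrary Lie algebra $\g$.  If $\alpha\in\Omega_\g$ is closed
and $\xi\in\g$, then $u\mapsto\alpha(u\xi)$ is a closed equivariant
form for the line $\R\xi$.  So $\fint_M\alpha(\xi)$ localizes to the
leaves fixed by $\xi$.
\end{remark}

\section*{Notation index}

\begin{center}
\begin{tabular}{@{}ll@{}}
$M_k$, $M_\reg$, $M_\sing$&unions of $k$-dimensional, regular,
  singular leaves\\
$q$, $q_\Sigma$&codimension of $\F$ on $M_\reg$, on a stratum
  $\Sigma$\\
$\g_x$, $M^\g$, $M^\g_\circ$&stabilizer, fixed-leaf set, its manifold
  points\\
$M^f$&points whose stabilizer is not in the zero set of $f$\\
$Z$&space of orbit closures\\
$r$, $h_t$, $\rho$&radius, homotheties and projection of a tube\\
$\Omega$, $\Omega_\adm$, $\Omega^\g$, $\Omega_\g$&basic, admissible,
  invariant, equivariant forms\\
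$\Or$, $\partial M$, $\fint$&orientation bundle, boundary, transverse
  integral\\
$\FF$&fraction field of $S\g^*$
\end{tabular}
\end{center}

\end{document}
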